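\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\eps{\varepsilon}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}
\def\fm{{\mathfrak m}}
\def\sU{{\mathsf U}}
\def\sW{{\mathsf W}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Collapse under random switching]{Lotka--Volterra communities without self-limitation collapse under generic random switching}
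\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ species following a Lotka--Volterra system whose coefficients are switched by a finite Markov chain. No species limits its own growth, and the interactions are otherwise arbitrary. Under two explicit conditions, which can be met with only two environments, we prove that the process is transient. In particular, for every interaction matrix with zero diagonal and generic growth rates, the densities almost surely leave every compact subset of the open orthant for good. No first integral, equilibrium or sign pattern is assumed. The case $n=2$ contains a conjecture of Hening and Strickler.

For a large class of conservative communities we also find the speed of the collapse. Up to time $t$, the total biomass exceeds a given level during at most $t^{o(1)}$ units of time, with outbreaks of size $t^{1+o(1)}$. At most times every species, prey included, has density $\exp(-t^{1+o(1)})$.
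\end{abstract}

\maketitle

\section{Introduction and main results}

Which features of an ecosystem allow its species to coexist in a fluctuating environment? The theory of stochastic persistence answers in terms of invasion rates, both for diffusions \cite{SBA11,HN18} and for systems driven by a Markov chain \cite{BL16,HSa25}. It relies on a dissipativity assumption, which in applications comes from intraspecific competition. Volterra's conservative communities \cite{V31} have no such competition, and yet in a constant environment they keep any number of species oscillating forever. We ask whether anything remains of this coexistence when the environment is random.

Earlier work concentrates on one predator and one prey. Arnold, Horsthemke and Stucki \cite{AHS79} showed that white noise on the growth rate of the prey rules out a stationary distribution. Khasminskii and Klebaner \cite{KK01} described the growth of the oscillations under weak noise. For switching between two systems with a common equilibrium, Takeuchi et al.\ \cite{T06} proved that a trajectory either converges to the equilibrium or oscillates between $0$ and $\infty$. Hening and Strickler \cite{HS19} excluded convergence by showing that a Lyapunov exponent is positive, and conjectured that the process is transient. Larger conservative networks have been studied under demographic noise \cite{DF12,KKWF13}, which is a different mechanism.

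Here we allow any number of species and any network of interactions. The deterministic dynamics is then not understood in general, and it need not have a first integral.

Let $n\ge2$, and let $(I_t)_{t\ge0}$ be an irreducible Markov chain on a finite set $E$ with at least two elements and stationary law $\pi$. For each $i\in E$ we are given growth rates $r^i\in\RR^n$ and a real $n\times n$ matrix $A^i$. Throughout the paper we assume that there is no self-limitation:
\[
A^i_{kk}=0\qquad\text{for all } i\in E,\ 1\le k\le n .
\]
The densities $x(t)\in(0,\infty)^n$ solve
\begin{equation}\label{e:LV}
\frac{dx_k}{dt}=x_k\Big(r_k^{I_t}+\sum_{l=1}^nA^{I_t}_{kl}x_l\Big),\qquad 1\le k\le n,
\end{equation}
up to the lifetime $\zeta\le\infty$. Mutualistic interactions can make $\zeta$ finite. We say that the process is \emph{transient from $x$} if, for $x(0)=x$ and any $I_0$,
\[
\lim_{t\uparrow\zeta}\ \sum_{k=1}^n\Big(x_k(t)+\frac1{x_k(t)}\Big)=\infty\qquad\text{almost surely.}
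\]

We write $\bar r=\sum_i\pi_ir^i$ and $|x|=\sum_k|x_k|$. The vector $r_k=(r^i_k)_{i\in E}\in\RR^E$ is the \emph{response} of species $k$ to the environment. The $k$th column of $A^i$ is denoted by $a^i_k$. We use two assumptions.

\begin{itemize}
\item[\textbf{(A1)}] All the $r^i_k$ are nonzero, and no response $r_k$ is a positive multiple of another.
\item[\textbf{(A2)}] The vectors $r^i$ together with the vectors
\[
b^{ij}_k=\frac{a^i_k}{r^i_k}-\frac{a^j_k}{r^j_k},\qquad i,j\in E,\ 1\le k\le n,
\]
span $\RR^n$. If $n=2$, at least one $b_k^{ij}$ is nonzero.
\end{itemize}

Let $\cZ\subset(0,\infty)^n$ be the set where the Lie algebra generated by the vector fields of \eqref{e:LV} has rank less than $n$. It contains any common equilibrium.

\begin{theorem}\label{t:main}
Assume \textup{(A1)} and \textup{(A2)}. Then $\cZ$ is contained in a real algebraic set of dimension at most $n-2$, and the process is transient from every $x\notin\cZ$.
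\end{theorem}

The assumptions do not involve the switching rates or the size of the fluctuations. We say that a property holds for \emph{generic growth rates} if it holds outside the zero set of a nonzero polynomial in the $r^i_k$.

\begin{corollary}\label{c:generic}
Fix the chain $I$ and the matrices $A^i$.
\begin{itemize}
\item[(a)] If $A^i=A$ does not depend on $i$, then for generic growth rates the process is transient from every point.
\item[(b)] If at least one $A^i$ is invertible, then for generic growth rates the process is transient from every point outside an algebraic set of dimension at most $n-2$.
\end{itemize}
\end{corollary}

Part (a) holds for every matrix with zero diagonal, so for any mixture of predation, competition and mutualism. Theorem \ref{t:main} also gives \cite[Conjecture 4.1]{HS19}.

\begin{corollary}\label{c:HS}
Consider two non-proportional systems $\dot x=x(a_i-b_iy)$, $\dot y=y(-c_i+d_ix)$, $i\in\{0,1\}$, with positive coefficients and a common positive equilibrium. The switched process is transient from every other point of $(0,\infty)^2$.
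\end{corollary}

Assumption (A2) cannot simply be dropped. If all the $A^i$ are skew-symmetric and $r^i=-A^iq$ for one $q\in(0,\infty)^n$, then $\sum_k(x_k-q_k\log x_k)$ is conserved. In this example $q$ is orthogonal to all the vectors in (A2). The extra condition for $n=2$ excludes $A^i=0$, where $\log x(t)$ can be a recurrent planar random walk.

\subsection{The speed of the collapse}
Transience does not say which species suffer, or how quickly. We answer both questions for conservative communities with fluctuating growth rates. Thus $A^i=A$, and $A$ is skew-symmetric after a change of units, which we assume has been made. For $S\subset\{1,\dots,n\}$ define the possibly empty polytope
\[
\Sigma_S=\{c\in[0,\infty)^n:\ |c|=1,\ \supp c\subset S,\ (Ac)_k=0\text{ for all }k\in S\}.
\]

\begin{itemize}
\item[\textbf{(B1)}] Either the web is \emph{acyclic}, meaning that the species can be numbered so that $A_{kl}\ge0$ for $k>l$, or every principal submatrix of $A$ has a kernel of dimension at most one.
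\item[\textbf{(B2)}] There is $q\in(0,\infty)^n$ with $r^i+Aq\le0$ for all $i\in E$.
\item[\textbf{(B3)}] For each vertex $c$ of each $\Sigma_S$, the map $i\mapsto c\cdot r^i$ is not constant.
\end{itemize}

The first case of (B1) covers conservative food webs with a trophic hierarchy, including all predator--prey webs whose graph is a tree. The second covers almost every skew-symmetric matrix.

Condition (B2) holds if $A$ is invertible and the $r^i$ are close to growth rates $-Aq^*$ with a positive equilibrium $q^*$: take $q=q^*-\eps A^{-1}(1,\dots,1)^{\top}$ with $\eps$ small. It holds for fluctuations of any size in a web with two levels, provided each prey has a predator and the predators have negative growth rates: take $q$ small on prey and large on predators. Condition (B3) holds for generic growth rates.

\begin{theorem}\label{t:rate}
Let $A^i=A$ be skew-symmetric and assume \textup{(B1)--(B3)}. Then $\zeta=\infty$. For Lebesgue almost every $x(0)$, and for every $x(0)\notin\cZ$, the following hold almost surely.
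\begin{itemize}
\item[(i)] For all $\eps,\theta>0$ and all sufficiently large $t$,
\[
\Leb\{s\le t:\ |x(s)|\ge\eps\}\le t^\theta .
\]
\item[(ii)] There is $C>0$ such that, for every $k$ with $\bar r_k\neq0$ and every $\delta>0$,
\[
\lim_{t\to\infty}\frac1t\Leb\big\{s\le t:\ e^{-Ct}\le x_k(s)\le e^{-t^{1-\delta}}\big\}=1 .
\]
\item[(iii)] If $\bar r_k>0$ for some $k$, then
\[
\liminf_{t\to\infty}\frac1t\int_0^t|x(s)|\,ds>0\qquad\text{and}\qquad\max_{s\le t}|x(s)|=t^{1+o(1)} .
\]
\end{itemize}
\end{theorem}

So even the species that would thrive on their own are nearly extinct most of the time. The mean biomass stays positive only because of very rare and very large outbreaks.

The paper is organized as follows. Section \ref{s:vol} gives a transience criterion in which the flows may be run both forwards and backwards. Section \ref{s:main} proves Theorem \ref{t:main} and its corollaries. The main observation is that there is a direction at infinity from which each species can be brought to an outbreak while all the others stay rare. Running this outbreak in one environment and undoing it in another translates $\log x$ along $b^{ij}_k$. Section \ref{s:rate} derives Theorem \ref{t:rate} from a Hardy-type inequality and an entropy bound. Section \ref{s:future} lists open questions.

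\section{A result on volume-preserving switched systems}\label{s:vol}

We use the coordinates $u_k=\log x_k$ and identify $\cZ$ with its image in $\RR^n$. Equation \eqref{e:LV} becomes $\dot u=F^{I_t}(u)$, where
\[
F^i(u)=r^i+\sum_le^{u_l}a^i_l .
\]
Since $A^i$ has zero diagonal, $F^i$ is divergence free and its local flow $\varphi^i_t$ preserves volume. This observation goes back to Kerner \cite{K57}.

Set $T^i_tg=g\circ\varphi^i_t$ where $\varphi_t^i$ is defined, and $T^i_tg=0$ elsewhere. These operators are contractions of $L^1(\RR^n)$ and $L^2(\RR^n)$. They satisfy $(T^i_t)^*=T^i_{-t}$, and $T^i_tT^i_s=T^i_{t+s}$ when $ts\ge0$. Put
\[
\cD(g)=\max_{i\in E}\sup_{|t|\le1}\|T^i_tg-g\|_2 .
\]
Let $(P_\tau)$ be the semigroup of $Y_t=(u(t),I_t)$, killed at $\zeta$, and let $\fm=\Leb\otimes\pi$. Then $\int P_\tau f\,d\fm\le\int f\,d\fm$ for $f\ge0$, with equality if the flows are complete. For $f=(f_i)_{i\in E}\in L^2(\fm)$ put
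\[
\cE(f)=\int_0^2\langle f,f-P_\tau f\rangle_\fm\,d\tau .
\]

\begin{lemma}\label{l:compare}
There is a constant $C$ such that $\cD(f_i)^2\le C\,\cE(f)$ for all $f\in L^2(\fm)$ and $i\in E$.
\end{lemma}

\begin{proof}
Take $I$ stationary. Let $T=T^{i_1}_{t_1}\cdots T^{i_p}_{t_p}$, where $i_1,\dots,i_p$ are the successive states of $I$ on $[0,\tau]$ and $t_1,\dots,t_p$ are the times spent there. Then
\[
\langle f,f-P_\tau f\rangle_\fm=\EE\Big[\tfrac12\|f_{I_0}\|_2^2+\tfrac12\|f_{I_\tau}\|_2^2-\langle f_{I_0},Tf_{I_\tau}\rangle\Big].
\]
For any factorization $T=T'T''$ into contractions, the expression in brackets is at least $\frac12\|(T')^*f_{I_0}-T''f_{I_\tau}\|_2^2$.

Keeping only the paths without jumps gives $\int_{-2}^2\|T^i_tf_i-f_i\|_2^2\,dt\le C\cE(f)$. For $t,s\in[0,1]$ we have
\[
\|T^i_tf_i-f_i\|_2\le\|f_i-T^i_sf_i\|_2+\|T^i_{t+s}f_i-f_i\|_2 .
\]
Average over $s$, and argue in the same way for negative times. This yields $\sup_{|t|\le1}\|T^i_tf_i-f_i\|_2^2\le C\cE(f)$.

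If the jump rate from $i$ to $j$ is positive, the paths with one jump give
\[
\int_0^1\!\!\int_0^1\|T^i_{-t}f_i-T^j_sf_j\|_2^2\,ds\,dt\le C\cE(f).
\]
Hence $\|f_i-f_j\|_2^2\le C\cE(f)$, and by irreducibility this holds for all $i,j$. We conclude with $\|T^j_tf_i-f_i\|_2\le2\|f_i-f_j\|_2+\|T^j_tf_j-f_j\|_2$.
\end{proof}

The next lemma is a variant of arguments in \cite{BH12,BLMZ15}.

\begin{lemma}\label{l:ac}
If $u(0)\notin\cZ$, there is a finite stopping time $\sigma$ such that the law of $u(\sigma)$ on $\{\sigma<\zeta\}$ is absolutely continuous.
\end{lemma}

\begin{proof}
By Krener's theorem \cite{K74}, there are $i_1,\dots,i_n$ such that the map $(t_1,\dots,t_n)\mapsto\varphi^{i_n}_{t_n}\circ\dots\circ\varphi^{i_1}_{t_1}(u(0))$ has rank $n$ at some point. Let $N$ be the first index such that the states $j_1,\dots,j_N$ successively visited by $I$ contain $i_1,\dots,i_n$ as a subsequence. Let $\sigma$ be the $N$th jump time.

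The map $(t_1,\dots,t_N)\mapsto\varphi^{j_N}_{t_N}\circ\dots\circ\varphi^{j_1}_{t_1}(u(0))$ is analytic. Its domain is open, and it is connected because one can shrink $t_N,\dots,t_1$ to zero in this order. The map has rank $n$ somewhere, hence almost everywhere. Given the visited states, the holding times have a joint density, and the claim follows.
\end{proof}

\begin{definition}
Let $(\mu_L)$ and $(\nu_L)$ be families of absolutely continuous probability measures on $\RR^n$, defined for large real $L$. We call them \emph{equivalent}, and write $\mu_L\approx\nu_L$, if there is $C$ such that
\[
|\mu_L(g)-\nu_L(g)|\le CL^{-1/4}\big(\cD(g)+\|g\|_\infty\big)
\]
for all large $L$ and all $g\in L^1\cap L^\infty$.
\end{definition}

The following criterion combines two known ideas. A Markov process is transient when its symmetrization is (see \cite{GL14}), and a reversible process is transient when mass can be sent to infinity with finite energy \cite{L83}.

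\begin{proposition}\label{p:crit}
Suppose that $\RR^n\setminus\cZ$ is connected and has full measure. If some family satisfies $\nu_L\approx\nu_{4L}$, then the process is transient from every point outside $\cZ$.
\end{proposition}

\begin{proof}
Let $K\subset\RR^n$ be compact and $G_T=\int_0^TP_t\1_{K\times E}\,dt$. For $M\ge1$ put $f=\min(G_T,M)$ and $h=G_T-f$. We have $G_T-P_\tau G_T\le G_\tau$, and
\[
\langle f,h-P_\tau h\rangle_\fm\ge M\int h\,d\fm-M\int P_\tau h\,d\fm\ge0 .
\]
Therefore $\langle f,f-P_\tau f\rangle_\fm\le M\tau\Leb(K)$. Fix $i$ and let $g=f_i/M$. Then $0\le g\le1$, and Lemma \ref{l:compare} gives $\cD(g)\le CM^{-1/2}$ uniformly in $T$.

Since $g\in L^1\cap L^\infty$, the numbers $\nu_{4^pL}(g)$ converge as $p\to\infty$. Summing over $p$, we see that their limit $\Lambda_L(g)$ satisfies
\begin{equation}\label{e:tele}
|\nu_L(g)-\Lambda_L(g)|\le CL^{-1/4},
\end{equation}
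uniformly in $T$ and $M$. \emph{We understand the hypothesis to include that the density of $\nu_L$ tends uniformly to zero}; this will be clear for the families used below. Then $\Lambda_L(g)=0$, and we can fix $L$ such that $\nu_L(g)\le\frac12$ for all $T$ and $M$.

Let $T\to\infty$ and then $M\to\infty$. The function $g$ converges pointwise to the indicator of $H=\{u:G_\infty(u,i)=\infty\}$, so $\nu_L(H)\le\frac12$. By Fatou's lemma, $T^j_t\1_H=\1_H$ almost everywhere for all $j$ and $|t|\le1$. Thus the distribution $\1_H$ is annihilated by the $F^j$, and hence by all their brackets. It is therefore constant on the connected open set $\RR^n\setminus\cZ$, and the constant must be $0$.

So from almost every point the process spends a finite time in each compact set. The vector fields are locally bounded, so it eventually leaves each compact set for good. Lemma \ref{l:ac} and the strong Markov property extend this to every point outside $\cZ$.
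\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We assume (A1) and (A2) until the corollaries. Let $\|\cdot\|$ be the Euclidean norm on $\RR^E$. For $\tau\in\RR^E$ define
\[
w(\tau)=\big(\|r_l\|-\tau\cdot r_l\big)_{1\le l\le n}=w(0)-\sum_i\tau_ir^i,\qquad w^k=w\big(r_k/\|r_k\|\big).
\]
The Cauchy--Schwarz inequality and (A1) give
\begin{equation}\label{e:w}
w(\tau)\in(0,\infty)^n\ \text{ if }\|\tau\|<1,\qquad w^k_k=0,\qquad w^k_l>0\ \text{ if }l\ne k .
\end{equation}
Both hypotheses of Proposition \ref{p:crit} will be deduced from \eqref{e:w}.

\subsection{The exceptional set}

\begin{lemma}\label{l:Z}
The set $\cZ$ is invariant under the flows, and it is the intersection of $(0,\infty)^n$ with a real algebraic set of dimension at most $n-2$. In particular its complement is connected and has full measure.
\end{lemma}

\begin{proof}
In the coordinates $u$, the elements of the Lie algebra $\mathfrak g$ generated by the $F^i$ have components that are polynomials in $x$. We proceed in three steps.

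\emph{Step 1: the rank is $n$ somewhere.} A direct computation gives
\[
[F^i,F^j]=-\sum_kr^i_kr^j_k\,x_kb^{ij}_k+O(|x|^2).
\]
If $G=\sum_kx_kv_k+O(|x|^2)$ and $F=\sum_i\tau_iF^i$, then $[F,G]=\sum_k(\tau\cdot r_k)x_kv_k+O(|x|^2)$. Choose $\tau$ such that the numbers $\tau\cdot r_k$ are distinct. By Lagrange interpolation, $\mathfrak g$ contains an element $x_kb^{ij}_k+O(|x|^2)$ for all $i,j,k$. By (A2), the rank is $n$ at $x=(\eps,\dots,\eps)$ for small $\eps$.

\emph{Step 2: a common Darboux polynomial.} The determinants $\det(G_1,\dots,G_n)$ with $G_p\in\mathfrak g$ generate a nonzero ideal of $\RR[x]$. Let $\Delta_1,\dots,\Delta_N$ be generators, so that $\cZ$ is their common zero set in the open orthant. Since $F^i$ is divergence free,
\[
F^i\det(G_1,\dots,G_n)=\sum_p\det(G_1,\dots,[F^i,G_p],\dots,G_n).
\]
So the ideal is stable under the derivations $F^i$. Along a trajectory the $\Delta_a$ therefore solve a linear system, which shows that $\cZ$ is invariant.

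Let $P$ be the greatest common divisor of the $\Delta_a$. It divides each $F^i\Delta_a$, hence each $(F^iP)\Delta_a/P$, hence $F^iP$. Comparing degrees,
\[
F^iP=\Big(\kappa^i_0+\sum_k\kappa^i_kx_k\Big)P
\]
for some constants $\kappa^i_k$. Write $P=\sum_\alpha p_\alpha x^\alpha$, and let $(e_k)$ be the standard basis. The last identity reads
\begin{equation}\label{e:darboux}
(\alpha\cdot r^i-\kappa^i_0)\,p_\alpha+\sum_k\big((\alpha-e_k)\cdot a^i_k-\kappa^i_k\big)\,p_{\alpha-e_k}=0\qquad\text{for all }\alpha .
\end{equation}

\emph{Step 3: $P$ is a monomial.} Call $\alpha$ \emph{$w$-minimal} if it minimizes $w\cdot\alpha$ among the exponents with $p_\alpha\ne0$. If $w\in(0,\infty)^n$ and $\alpha$ is $w$-minimal, then all $p_{\alpha-e_k}$ vanish. By \eqref{e:darboux}, $\alpha\cdot r^i=\kappa^i_0$ for all $i$.

Let $\beta$ be $w(0)$-minimal. If $\|\tau\|<1$ and $\alpha$ is $w(\tau)$-minimal, then $(\alpha-\beta)\cdot r^i=0$ for all $i$. Thus $w(\tau)\cdot(\alpha-\beta)=w(0)\cdot(\alpha-\beta)\ge0$, and $\beta$ is $w(\tau)$-minimal too. By continuity, $\beta$ is $w^k$-minimal for every $k$.

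Fix $k$, and let $\alpha=\beta+me_k$ with $m$ maximal such that $p_\alpha\ne0$. Then $p_{\alpha+e_k}=0$. By \eqref{e:w} and minimality, also $p_{\alpha+e_k-e_l}=0$ for $l\ne k$. Equation \eqref{e:darboux} at $\alpha+e_k$ now gives $\kappa^i_k=\alpha\cdot a^i_k$. This equals $\beta\cdot a^i_k$, because $A^i_{kk}=0$.

We have shown that $F^iP=(\beta\cdot F^i)P$, so $P/x^\beta$ is a first integral of every $F^i$. By Step 1 it is constant. Hence $\cZ$ is cut out in the open orthant by the polynomials $\Delta_a/P$. They have no common factor, so their common zero set has dimension at most $n-2$.
\end{proof}

\subsection{Moving measures along the flows}
In this subsection $c$ and $C$ are positive constants that do not depend on $L$.

\begin{lemma}\label{l:moves}
Each of the following conditions implies $\mu_L\approx\nu_L$.
\begin{itemize}
\item[(a)] Both measures are bounded above by one measure of mass $1+O(L^{-1/2})$.
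\item[(b)] They are the laws of $U$ and $V=\varphi^i_\tau(U)$, where $\tau$ is random and $|\tau|\le T_L$. The density of $U$ is at most $CL^{-1/2}(1+T_L)^{-2}$, and that of $V$ is at most $CL^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) the total variation distance is $O(L^{-1/2})$. For (b), let $\Gamma=\int_{-1}^1|T^i_sg-g|\,ds$, so that $\|\Gamma\|_2\le2\cD(g)$. If $v=\varphi^i_t(u)$ with $0\le t\le1$, then comparing $g(u)$ and $g(v)$ with $\int_0^1T^i_sg(u)\,ds$ gives $|g(u)-g(v)|\le\Gamma(u)+\Gamma(v)$. Cutting the trajectory at integer times, we obtain
\[
|g(V)-g(U)|\le\Gamma(V)+2\sum_{p\in\mathbb Z,\ |p|\le T_L}T^i_p\Gamma(U).
\]
Take expectations and apply the Cauchy--Schwarz inequality, using $\|\rho\|_2^2\le\|\rho\|_\infty$ for a probability density $\rho$.
\end{proof}

We next describe an outbreak of a single species $k$. Put $v^i=a^i_k/r^i_k$ and
\[
y^i(u)=u-\frac{u_k}{r^i_k}\,r^i-e^{u_k}v^i .
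\]
The function $y^i$ takes values in the hyperplane $\{y_k=0\}$, and $u\mapsto(u_k,y^i(u))$ is a bijection that preserves volume. Differentiation along $F^i$ shows that
\begin{equation}\label{e:straight}
\dot u_k=r^i_k+O(e^{-cL}),\qquad \dot y^i=O(e^{-cL})
\end{equation}
as long as $x_k\le CL$ and $u_l\le-2cL$ for all $l\ne k$.

For $h>0$ let $W_L(h)=[\log(Lh),\log(Lh)+L^{-1/2}]$. Suppose that $u_k$ lies in $W_L(h)$, up to an exponentially small error, and run $F^i$ for the time $\log(h'/h)/r^i_k$. If the trajectory stays in the region above, then \eqref{e:straight} gives the displacements
\begin{equation}\label{e:climb}
\Delta u_k=\log(h'/h)+O(e^{-cL}),\qquad\Delta u_l=L(h'-h)v^i_l+O(\sqrt L)\quad(l\ne k).
\end{equation}

\begin{lemma}\label{l:two}
If $n=2$, there is a family with $\nu_L\approx\nu_{4L}$ whose densities tend uniformly to zero.
\end{lemma}

\begin{proof}
Choose $i,j,k$ with $b^{ij}_k=v^i-v^j\ne0$, and let $l$ be the other species. For $h\in[1,4]$ and a compact interval $\Lambda$, let $\sW_L(\Lambda,h)$ be the uniform law on the rectangle $\{u_k\in W_L(h),\ u_l\in L\Lambda\}$. Its density is $O(L^{-1/2})$. We only use intervals lying far enough to the left of $0$ for \eqref{e:climb} to apply.

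The flow preserves volume, and enlarging such a rectangle by the errors in \eqref{e:climb} multiplies its area by $1+O(L^{-1/2})$. Lemma \ref{l:moves} therefore gives
\[
\sW_L(\Lambda,h)\approx\sW_L\big(\Lambda+(h'-h)v^i_l,\,h'\big),
\]
and likewise with $j$. Going up with one field and down with the other translates $\Lambda$ by any small amount of either sign. Hence the families $\sW_L(\Lambda,h)$ with $\Lambda$ of length one are all equivalent.

Let $\nu_L=\sW_L(\Lambda,1)$ be one of them. Cutting $4\Lambda$ into four unit intervals shows that $\sW_L(4\Lambda,4)\approx\nu_L$. Now $\nu_{4L}$ is the uniform law on the lower half, in the direction $u_k$, of the rectangle defining $\sW_L(4\Lambda,4)$. Running $F^i$ for the time $L^{-1/2}/(2r^i_k)$ takes this half to the upper half, with errors as in \eqref{e:climb}. Thus $\nu_{4L}\approx\sW_L(4\Lambda,4)\approx\nu_L$.
\end{proof}

Now let $n\ge3$ and $\cO=(-\infty,0)^n$. Cubes are closed and have sides parallel to the axes. For a cube $Q$, let $\sU_L(Q)$ be the uniform law on $LQ$. Its density is $O(L^{-3})$, so Lemma \ref{l:moves}(b) allows times of order $L$.

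If $Q$ and $Q+tr^i$ lie in $\cO$, then on $LQ$ the map $\varphi^i_{Lt}$ differs from translation by $Ltr^i$ by $O(e^{-cL})$. Lemma \ref{l:moves} gives
\begin{equation}\label{e:bulk}
\sU_L(Q)\approx\sU_L(Q+tr^i).
\end{equation}

\begin{lemma}\label{l:wall}
Let $n\ge3$. There is $\delta>0$ with the following property. Suppose that $0<\theta\le\delta$, and that the cubes $Q$ and $Q'=Q+\theta b^{ij}_k$ lie in $\cO$ and in the ball of radius $\delta$ about $-w^k$. Then $\sU_L(Q)\approx\sU_L(Q')$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $LQ$, and let $\sigma$ be independent and uniform on $W=W_L(\theta)$. Follow $F^i$ from $U$, in the direction of time in which $u_k$ increases, until $u_k=\sigma$. Call the endpoint $V$. By \eqref{e:w}, \eqref{e:straight} and a continuity argument, for small $\delta$ this takes a time $O(L)$ and the trajectory stays within $C\delta L$ of $-Lw^k$, with $C$ independent of $\delta$. So \eqref{e:straight} is valid throughout. The same will be true of the further moves below.

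We bound the density of $V$. Change variables from $\sigma$ to the travel time, and then use that the flow preserves volume. The density at $v$ is found to be
\[
\frac{\1_W(v_k)\,|F^i_k(v)|\,\Theta(v)}{\Leb(W)\Leb(LQ)},
\]
where $\Theta(v)$ is the time spent in $LQ$ by the ascending trajectory that ends at $v$. For $R>0$ put
\[
\ell_{Q,R}(y)=\Leb\{s\in\RR:\ \dist(y+sr^i/r^i_k,\ LQ)\le R\}.
\]
While the trajectory is in $LQ$, the quantity $e^{u_k}$ is exponentially small. By \eqref{e:straight}, $u$ is then within distance $1$ of $y^i(v)+u_kr^i/r^i_k$. So the density of $V$ is at most
\begin{equation}\label{e:density}
(1+Ce^{-cL})\,\frac{\1_W(v_k)\,\ell_{Q,1}(y^i(v))}{\Leb(W)\Leb(LQ)}=O(L^{3/2-n}).
\end{equation}
By Lemma \ref{l:moves}(b), the law of $V$ is equivalent to $\sU_L(Q)$. Construct $V'$ from $Q'$ in the same way.

Starting from $V$, apply \eqref{e:climb} with $F^i$ from $h=\theta$ to $h'=2\theta$, and then with $F^j$ from $2\theta$ back to $\theta$. This defines a volume-preserving map. The law of the endpoint $V''$ is equivalent to that of $V$, again by Lemma \ref{l:moves}(b). Moreover
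\[
V''_k=V_k+O(e^{-cL}),\qquad y^i(V'')=y^i(V)+L\theta b^{ij}_k+O(\sqrt L).
\]
Hence the densities of $V''$ and $V'$ are both bounded by the function obtained from \eqref{e:density} on replacing $\ell_{Q,1}$ by $\ell_{Q',C\sqrt L}$ and enlarging $W$ by $Ce^{-cL}$ in the indicator. The integral of $\ell_{Q',R}$ over $\{y_k=0\}$ is the volume of the $R$-neighbourhood of $LQ'$. So this function has integral $1+O(L^{-1/2})$, and Lemma \ref{l:moves}(a) completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
In view of Proposition \ref{p:crit} and Lemmas \ref{l:Z} and \ref{l:two}, it remains to construct $\nu_L$ for $n\ge3$.

Let $z=-w(0)\in\cO$. For each $k$, choose $z^k\in\cO$ on the segment from $z$ to $-w^k$, within $\delta/2$ of $-w^k$. The direction of this segment lies in the span of the $r^i$. We can therefore join $z$ to $z^k$ by a polygonal path in $\cO$ whose sides are parallel to the $r^i$. By \eqref{e:bulk}, $\sU_L(Q)\approx\sU_L(Q+z^k-z)$ for all cubes $Q$ in a small ball about $z$.

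Together with \eqref{e:bulk} and Lemma \ref{l:wall}, this shows that two cubes in a sufficiently small ball about $z$ give equivalent families if they differ by a multiple of some $r^i$ or some $b^{ij}_k$. These vectors span $\RR^n$. So there is a smaller ball $B$ about $z$ in which any two cubes of the same size give equivalent families. Since $\sU_L(aQ)=\sU_{aL}(Q)$, the same holds in $aB$ for every $a\in[1,4]$.

Chaining finitely many of these balls, we find $\eps>0$ such that all cubes of side $\eps$ centred within $2\eps\sqrt n$ of the segment $[z,4z]$ give equivalent families. Let $Q$ be the one centred at $z$. The cube $4Q$ is tiled by $4^n$ such cubes, and therefore
\[
\sU_{4L}(Q)=\sU_L(4Q)\approx\sU_L(Q).
\]
The family $\nu_L=\sU_L(Q)$ has density $O(L^{-n})$, so Proposition \ref{p:crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:generic}]
Assumption (A1) holds for generic growth rates. Suppose that $A^i$ is invertible and take $j\ne i$. Then $\det(b^{ij}_1,\dots,b^{ij}_n)$ is a rational function of the growth rates, with a nonzero limit when all the $r^j_k$ tend to infinity. So (A2) is generic as well, which proves (b).

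For (a), suppose first that $A$ is invertible. Generically the constant field $s=F^i-F^j=r^i-r^j$ has distinct nonzero coordinates. Its iterated brackets with $F^i$ are $\sum_ks_k^px_ka^i_k$ for $p\ge1$. By the Vandermonde determinant, each field $x_ka^i_k$ belongs to $\mathfrak g$. Hence $\cZ=\emptyset$, and Theorem \ref{t:main} applies at every point.

If $A$ is singular, choose $c\ne0$ with $c^{\top}A=0$. On $\{\zeta=\infty\}$ we have $c\cdot u(t)/t\to c\cdot\bar r$, which is generically nonzero. On $\{\zeta<\infty\}$ the solution leaves every compact set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:HS}]
The responses $(a_0,a_1)$ and $-(c_0,c_1)$ satisfy (A1). If $(p,q)$ is the equilibrium, then $d_i=c_i/p$ and $b_i=a_i/q$. The systems are not proportional, so $c_0/a_0\ne c_1/a_1$. Thus $r^0$ and $r^1$ are independent, and $b^{01}_1=(0,d_0/a_0-d_1/a_1)\ne0$. This is (A2). By Lemma \ref{l:Z} the set $\cZ$ is finite and invariant, so $\cZ=\{(p,q)\}$.
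\end{proof}

\section{Proof of Theorem \ref{t:rate}}\label{s:rate}

From now on $A^i=A$ is skew-symmetric and (B1)--(B3) hold. Along $F^i$ we have
\begin{equation}\label{e:mass}
\frac d{dt}|x|=r^i\cdot x .
\end{equation}
So $|x|$ changes by a bounded factor in bounded time, the flows are complete, and $\fm$ is invariant.

\subsection{A Hardy-type inequality}

\begin{proposition}\label{p:hardy}
For all $\eps,\theta>0$ there is $C$ such that
\[
\int_{\{|x|\ge\eps\}}g^2\,du\le CL^\theta\,\cD(g)^2
\]
for every $L\ge\eps$ and every $g\in L^2(du)$ that vanishes on $\{|x|>L\}$.
\end{proposition}

The idea is that alternating quickly between $F^i$ and $-F^j$ should translate $u$ along $r^i-r^j$, and so multiply the biomass by as large a factor as we like. At high densities the interactions are much faster than the alternation, and this approximation fails. We recover enough of it on a suitably chosen set of states.

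\begin{proof}
\emph{Step 1: reduction.} Suppose that the inequality fails with $C=m$ for some $g_m$ and $L_m$, for every $m\ge1$. Let $\mu_m=g_m^2\,du$. Choose $M_m\in[\eps,L_m]$ maximizing $M^\theta\mu_m(|x|\ge M)$, and normalize $g_m$ so that $\mu_m(|x|\ge M_m)=1$. Then
\begin{equation}\label{e:tail}
\mu_m(|x|\ge\lambda M_m)\le\lambda^{-\theta}\qquad\text{whenever }\lambda M_m\ge\eps .
\end{equation}
Taking $\lambda=\eps/M_m$ shows that $\cD(g_m)^2\le\eps^{-\theta}/m$. If $\gamma$ is a composition of at most $p$ maps $\varphi^i_t$ with $|t|\le1$, it follows that
\begin{equation}\label{e:almost}
\big|\mu_m(\gamma B)^{1/2}-\mu_m(B)^{1/2}\big|\le\|g_m\circ\gamma-g_m\|_2\le p\,\cD(g_m)\longrightarrow0,
\end{equation}
uniformly over Borel sets $B$. By \eqref{e:tail}, we can also fix $\lambda_0$ such that
\begin{equation}\label{e:half}
\mu_m(M_m\le|x|\le\lambda_0M_m)\ge\tfrac12 .
\end{equation}

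Passing to subsequences, we will find sets $B_m$ with $\liminf\mu_m(B_m)>0$ and the following property.
\begin{itemize}
\item[$(*)$] For every $\lambda\ge1$, some fixed composition of flows maps $B_m$ into $\{|x|\ge\lambda M_m\}$, except for a subset whose $\mu_m$-measure tends to $0$.
\end{itemize}
By \eqref{e:almost} and \eqref{e:tail}, this gives $\liminf\mu_m(B_m)\le\lambda^{-\theta}$ for every $\lambda$, a contradiction.

The compositions will be \emph{zigzags}. Given $i,j\in E$ and positive integers $K,N$, follow $F^i$ for a time $1/N$, then $-F^j$ for a time $1/N$, and do this $KN$ times. Denote the path by $u(t)$, $0\le t\le2K$. Let $R(t)$ be the integral of the function equal to $r^i$ on forward legs and to $-r^j$ on backward legs. With $s=r^i-r^j$ we have
\begin{equation}\label{e:zigzag}
u(t)-u(0)=R(t)+A\int_0^t\pm x(t')\,dt',\qquad R(2K)=Ks,
\end{equation}
where the sign is $+$ on forward legs and $-$ on backward legs.

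\emph{Step 2: the case of bounded $M_m$.} By \eqref{e:half}, there is $k$ such that, along a subsequence, $B_m=\{|x|\le\lambda_0M_m,\ x_k\ge M_m/n\}$ has measure at least $1/(2n)$. Since $\Sigma_{\{k\}}=\{e_k\}$, assumption (B3) provides $i,j$ with $s_k>0$.

For fixed $K$, \eqref{e:mass} bounds $|x|$ along all zigzags from $B_m$. The $F^i$ and their derivatives are therefore bounded there, and each pair of legs moves $u$ by $s/N+O(N^{-2})$. So $u(2K)=u(0)+Ks+O(1/N)$. Taking $K$ and then $N$ large proves $(*)$.

\emph{Step 3: a limit measure when $M_m\to\infty$.} Define rescaled densities and depths by
\[
\xi=x/M_m,\qquad d_k=\max(-u_k,0)/M_m .
\]
By \eqref{e:tail}, along a subsequence the images of $\mu_m$ under $(\xi,d)$ converge vaguely to a Radon measure $\nu$ on $([0,\infty)^n\setminus\{0\})\times[0,\infty]^n$. By \eqref{e:half}, $\nu\ne0$. If $\xi_k>\eta>0$ and $m$ is large, then $d_k=0$. Hence
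\[
\supp\xi\subset S(d):=\{k:d_k=0\}\qquad\nu\text{-almost everywhere.}
\]
Fix a set $S$ that is minimal for inclusion among those with $\nu(S(d)=S)>0$.

The $\mu_m$-measure of the preimage of a compact $\nu$-null set tends to $0$. Combining this with \eqref{e:almost} and Fubini's theorem gives the following fact.
\begin{itemize}
\item[$(**)$] The time spent by $(\xi(t),d(t))$ in a compact $\nu$-null set along a fixed zigzag, as a function of $u(0)$, tends to $0$ in $L^1(\mu_m)$.
\end{itemize}

In both cases of (B1) we will take
\[
B_m\subset\{\eta<|\xi|<1/\eta,\ d_l>2\eta\text{ for all }l\notin S\}
\]
for some $\eta>0$. For a zigzag from $B_m$, let $t^*$ be the first time at which $d_l=\eta$ for some $l\notin S$, or $2K$ if there is no such time. Below, $C_K$ denotes constants independent of $N$ and $m$. The symbol $o(1)$ refers to $m\to\infty$ with $K,N$ fixed. It is uniform in time, and uniform in $u(0)\in B_m$ outside a set whose $\mu_m$-measure tends to $0$. On $[0,t^*]$ we have
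\begin{equation}\label{e:apriori}
1/C_K\le|\xi|\le C_K,\qquad|\dot u|\le C_KM_m,\qquad x_l\le e^{-\eta M_m}\quad(l\notin S).
\end{equation}

\emph{Step 4: kernels of dimension at most one.} Take for $B_m$ the whole set displayed above, with $\eta$ so small that the corresponding open set has positive $\nu$-measure. Then $\liminf\mu_m(B_m)>0$. The polytope $\Sigma_S$ has at most one point $c$. If it has one, use (B3) to choose $i,j$ with $c\cdot s>0$. Otherwise choose them arbitrarily.

By minimality of $S$, for each $\delta>0$ the compact set
\[
\Big\{1/C_K\le|\xi|\le C_K,\ \ d_l\ge\eta\text{ for }l\notin S,\ \ \max_{k\in S}d_k\ge\delta\Big\}
\]
is $\nu$-null. By \eqref{e:apriori}, $d(t)$ is uniformly Lipschitz and $t^*\ge1/C_K$. So $(**)$ implies that $u_k(t)/M_m=o(1)$ on $[0,t^*]$ for $k\in S$.

Let $\Lambda\subset[0,t^*]$ be an interval contained in one leg, and let $z=\int_\Lambda\xi\,dt$. By \eqref{e:zigzag} and \eqref{e:apriori}, $(Az)_k=o(1)$ for $k\in S$ and $z_l=o(1)$ for $l\notin S$. On the first leg $|z|$ is bounded below. By compactness, $\Sigma_S$ is therefore nonempty, and
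\[
\int_\Lambda\xi\,dt=c\int_\Lambda|\xi|\,dt+o(1).
\]
Now \eqref{e:mass} and Gronwall's lemma give $|\xi(t)|=|\xi(0)|e^{c\cdot R(t)}+o(1)$. Consecutive legs thus nearly cancel in \eqref{e:zigzag}, and
\[
|u(t)-u(0)|/M_m\le C_K/N+o(1)\qquad\text{on }[0,t^*].
\]
For large $N$ this forces $t^*=2K$. Then $|\xi(2K)|\ge\eta e^{Kc\cdot s}-o(1)$, which proves $(*)$.

\emph{Step 5: acyclic webs, a property of $\nu$.} We claim that
\begin{equation}\label{e:slide}
(A\xi)_k=0\ \text{ for all }k\in S(d),\qquad\nu\text{-almost everywhere.}
\end{equation}
Since $A_{kl}\le0$ for $k<l$, each partial sum $x_1+\dots+x_p$ has derivative at most $C|x|$ along $F^i$. These sums are nonnegative. Hence the total variation of $x$ on the time interval $[0,1]$ is at most $C|x(0)|$.

Fix $k,\lambda,\delta$, and consider the open set
\[
O_\eta=\{1/\lambda<|\xi|<\lambda,\ d_k<\eta,\ |(A\xi)_k|>\delta\}.
\]
Take a trajectory of $F^i$ of duration one that meets $O_\eta$. By the variation bound, only boundedly many components of $\{t:|(A\xi)_k|>\delta/2\}$ meet $\{t:|(A\xi)_k|>\delta\}$. On each of them, for large $m$, the function $u_k/M_m$ is monotone with speed at least $\delta/3$. In $O_\eta$ we have $|u_k|/M_m<\eta$ for large $m$. So the trajectory spends a time at most $C\eta$ in $O_\eta$, with $C$ independent of $\eta$.

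By \eqref{e:mass} and \eqref{e:tail}, the starting points of these trajectories form a set of bounded $\mu_m$-measure. Averaging \eqref{e:almost} over $t\in[0,1]$ gives $\nu(O_\eta)\le C\eta$. Letting $\eta\to0$ proves \eqref{e:slide}.

\emph{Step 6: acyclic webs, conclusion.} Choose $J\subset S$ maximal among the sets with $\nu(S(d)=S,\ \supp\xi=J)>0$. Put
\[
\cV=\{v\in\RR^n:\ \supp v\subset J,\ (Av)_k=0\text{ for all }k\in S\}.
\]
By \eqref{e:slide}, $\cV$ contains a vector $v^\circ$ that is positive on $J$. So $\Sigma_S\cap\cV$ is a nonempty face of $\Sigma_S$. Let $c$ be one of its vertices, and use (B3) to choose $i,j$ with $c\cdot s>0$. For small $\eta$, the sets
\[
B_m=\{|\xi|<1/\eta,\ \ \xi_k>\eta\text{ for }k\in J,\ \ d_l>2\eta\text{ for }l\notin S\}
\]
satisfy $\liminf\mu_m(B_m)>0$.

For $v\in\cV$, skew-symmetry gives $v\cdot Ax=-\sum_{l\notin S}(Av)_lx_l$. By \eqref{e:zigzag} and \eqref{e:apriori},
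\begin{equation}\label{e:casimir}
v\cdot(u(t)-u(0))=v\cdot R(t)+o(1)|v|\qquad\text{for }v\in\cV,\ t\le t^* .
\end{equation}
Taking $v=v^\circ$ and using $|\xi|\le C_K$, we find that $\xi_k(t)\ge1/C_K$ for $k\in J$ and $t\le t^*$.

Consider a $\nu$-typical point with $d_l>0$ for $l\notin S$ and $\xi_k>0$ for $k\in J$. It has $S(d)=S$ by minimality, $\supp\xi=J$ by maximality, and hence $\xi\in\cV$ by \eqref{e:slide}. Therefore $(**)$ shows that $\chi(t)=\dist(\xi(t),\cV)$ satisfies
\[
\int_0^{t^*}\chi(t)\,dt=o(1).
\]

We compare consecutive legs using the monotonicity of the logarithm, as in the uniqueness argument of Horn and Jackson \cite{HJ72}. Let $t'=t+1/N\le t^*$. Since $u_k=\log\xi_k+\log M_m$,
\[
\sum_{k\in J}(\xi_k(t')-\xi_k(t))^2\le C_K\sum_{k\in J}(\xi_k(t')-\xi_k(t))(u_k(t')-u_k(t)).
\]
The vector $\xi(t')-\xi(t)$ is within $\chi(t)+\chi(t')$ of $\cV$, and $|u_k(t')-u_k(t)|\le C_K$ for $k\in J$. Together with \eqref{e:casimir}, this gives
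\[
|\xi(t')-\xi(t)|^2\le C_K\big(1/N+\chi(t)+\chi(t')\big)+o(1).
\]
Pairing consecutive legs in \eqref{e:zigzag}, we obtain
\[
|u(t)-u(0)|/M_m\le C_KN^{-1/2}+o(1)\qquad\text{on }[0,t^*].
\]
For large $N$ this again forces $t^*=2K$. Finally, \eqref{e:casimir} with $v=c$ yields
\[
\log|\xi(2K)|\ge\sum_{k\in J}c_k\log\xi_k(2K)\ge\log\eta+Kc\cdot s-o(1).
\]
Since $K$ is arbitrary, $(*)$ holds.
\end{proof}

\subsection{Entropy and conclusion}
Let $V=\sum_k(x_k-q_ku_k)$, with $q$ as in (B2). Along $F^i$,
\[
\dot V=x\cdot(r^i+Aq)-q\cdot r^i\le C .
\]
Since $|x|+|u|\le C(C+V)$, every trajectory of the process satisfies
\begin{equation}\label{e:linear}
|x(t)|+|u(t)|\le C(1+t),
\end{equation}
with $C$ locally uniform in the initial condition. We now bound a time-integrated Dirichlet form by an entropy, a device familiar from \cite{GPV88}.

\begin{proof}[Proof of Theorem \ref{t:rate}]
(i) Take $u(0)$ uniform on a ball and, independently, $I_0$ with law $\pi$. Let $\rho_t$ be the density of $Y_t$ with respect to $\fm$, and put $H(t)=\int\rho_t\log\rho_t\,d\fm$. We have $\rho_t\le\|\rho_0\|_\infty$. By \eqref{e:linear}, $\rho_t$ is supported on a set of measure $O((1+t)^n)$. Jensen's inequality then gives $|H(t)|\le C\log(2+t)$.

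Let $\PP_\fm$ be the $\sigma$-finite law of the process started from $\fm$. Both $\rho_t(Y_0)$ and $\rho_{t+\tau}(Y_\tau)$ are probability densities with respect to $\PP_\fm$. Relative entropy dominates the squared Hellinger distance, so
\begin{align*}
H(t)-H(t+\tau)&=\EE_\fm\Big[\rho_t(Y_0)\log\frac{\rho_t(Y_0)}{\rho_{t+\tau}(Y_\tau)}\Big]\\
&\ge\EE_\fm\Big[\big(\sqrt{\rho_t(Y_0)}-\sqrt{\rho_{t+\tau}(Y_\tau)}\big)^2\Big].
\end{align*}
Let $T\ge2$, $0\le\tau\le2$ and $G^\tau=\int_\tau^{T+\tau}\rho_t\,dt$. Integrate over $t\in[0,T]$ and apply the triangle inequality in $L^2([0,T])$. This gives
\[
\EE_\fm\Big[\big(\sqrt{G^0(Y_0)}-\sqrt{G^\tau(Y_\tau)}\big)^2\Big]\le\int_0^\tau\big(H(t)-H(T+t)\big)\,dt\le C\log T .
\]
Also $\|\sqrt{G^\tau}-\sqrt{G^0}\|_2^2\le\|G^\tau-G^0\|_1\le4$. Since $\fm$ is invariant, $\langle f,f-P_\tau f\rangle_\fm=\frac12\EE_\fm[(f(Y_0)-f(Y_\tau))^2]$. We conclude that $\cE(\sqrt{G^0})\le C\log T$.

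By \eqref{e:linear}, $G^0$ vanishes on $\{|x|>CT\}$. Lemma \ref{l:compare} and Proposition \ref{p:hardy}, with exponent $\theta/2$, give
\[
\EE\big[\Leb\{s\le T:|x(s)|\ge\eps\}\big]=\int_{\{|x|\ge\eps\}}G^0\,d\fm\le CT^{\theta/2}\log T .
\]
Markov's inequality and the Borel--Cantelli lemma along $T=2^p$ prove (i) for almost every initial point and every $I_0$. Statement (i) is unaffected by a finite shift of time, so Lemma \ref{l:ac} extends it to every initial point outside $\cZ$.

(ii) The lower bound on $x_k$ follows from \eqref{e:linear}. For the upper bound we may assume $\delta<1/3$. Choose $\eps\le1$ such that $|(Ax)_k|\le|\bar r_k|/2$ when $|x|\le\eps$, and put $h=4t^{1-\delta}/|\bar r_k|$.

By \eqref{e:mass} and (i), applied with a smaller threshold, the set $\{s\le2t:|x(s)|\ge\eps\}$ is covered by $O(t^{\delta/2})$ unit intervals. So for all $s\le t$ outside a set of measure $o(t)$, we have $s\ge h$ and $|x|<\eps$ on $[s-h,s+h]$. For such $s$, let $s'=s+h$ if $\bar r_k>0$ and $s'=s-h$ otherwise. The law of the iterated logarithm for $I$ gives, uniformly in $s$,
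\[
u_k(s')-u_k(s)\ge\tfrac12|\bar r_k|h-o(t^{2/3})\ge t^{1-\delta}
\]
for large $t$. Since $u_k(s')\le0$, we get $u_k(s)\le-t^{1-\delta}$.

(iii) Suppose that $\bar r_k>0$. By \eqref{e:linear} and the ergodic theorem,
\[
\log(C(1+t))\ge u_k(t)\ge\bar r_kt-o(t)-C\int_0^t|x(s)|\,ds .
\]
Thus $\int_0^t|x(s)|\,ds\ge2\eps t$ for some $\eps>0$ and all large $t$. By (i), this integral is at most $\eps t+t^\theta\max_{s\le t}|x(s)|$. Hence the maximum is eventually at least $\eps t^{1-\theta}$, for every $\theta>0$. The upper bound is \eqref{e:linear}.
\end{proof}

\section{Future research}\label{s:future}

Our assumptions are sufficient, and we do not claim that they are necessary. For instance, (A1) fails when two prey both have constant growth rates. Such degenerate noise would require following outbreaks that involve several species at once.

Theorem \ref{t:rate} is limited to constant conservative interactions. Its entropy argument only needs a polynomial bound in place of \eqref{e:linear}, but Proposition \ref{p:hardy} uses both restrictions. We do not know whether the same exponents hold for general food webs.

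Even in the conservative case we have identified only the exponent of $t$. We expect the outbreaks to occur at geometrically increasing times, which suggests the following refinement.

\begin{conjecture}
In the setting of Theorem \ref{t:rate}, suppose that $A$ is invertible and acyclic, and that $-A^{-1}\bar r\in(0,\infty)^n$. Then, for generic growth rates, $t^{-1}\log x(t)$ converges in law to a nonconstant random vector with negative coordinates.
\end{conjecture}

\end{document}
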